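\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\od}{\operatorname{od}}
\newcommand{\ent}{\mathsf{h}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Automating Proofs of Continuous Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper proves that proof search for bounded-time safety of polynomial ordinary differential equations (ODEs) is \emph{automatable} in every fixed dimension. A single deterministic algorithm certifies every safe instance with compact initial set and bounded open safe set. Its running time is polynomial in the instance size (with the normalized time horizon in unary) and in the size of the \emph{smallest enclosure proof}, which the algorithm is never shown.
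Enclosure proofs include semialgebraic invariants, barrier certificates, and flowpipes of zonotopes, polytopes or Taylor models, whichever integration scheme produced them.
The output is a Picard-certificate, so it can be checked in polynomial time and yields a proof in differential dynamic logic (\dL).
The algorithm refines an abstraction by Christoffel functions, and its analysis is a numerical form of list decoding.
It runs in subexponential time on systems of zero topological entropy. Positive entropy can force exponentially large proofs, and for discrete transition systems the search becomes NP-hard once the horizon is unbounded.
\end{abstract}

\section{Introduction}
This paper studies the cost of \emph{finding} proofs of safety for a polynomial ODE $x'=p(x)$ over a compact time horizon. Writing $\phi$ for the flow, $\X$ for the initial set and $S$ for the safe set, the goal is a machine-checkable proof of
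\[\forall x_0\in\X\;\forall t\in[0,T]\;\;\phi(x_0,t)\in S.\]
Reachability tools propagate sets such as Taylor models \cite{MB09,CAS13} or zonotopes \cite{Alt15}, sometimes with validated Runge--Kutta steps \cite{SC16}. Deductive methods instead look for invariants \cite{PJ04,PT20}. Each approach rests on heuristic choices of where to split, what to forget, and which template to try. A poor choice can miss a short proof.

Qian and Platzer \cite{QP26} recently brought proof checking to this problem. They introduced Picard-certificates, showed that these always yield proofs in differential dynamic logic (\dL), and extracted them from three Taylor model tools. Tools based on other set representations or on Runge--Kutta methods were left for future work. Two questions arise. Is the format strong enough to express what other methods prove, without a large increase in size? And when a short proof exists, can one be found quickly?

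The second question is that of \emph{automatability} \cite{BPR00}. For SAT solving, the model for proof checking, the answer is negative: finding a resolution refutation in time polynomial in the shortest one is NP-hard \cite{AM20}. For continuous reachability, the known completeness theorems \cite{PQ25,PQ26,QP26} guarantee that proofs exist and can be computed, but they do not compare the search with the best proof. Covering $\X$ by sufficiently small boxes always works, but it can take time exponential in $T$ even when a one-line invariant is available.

This paper answers both questions positively in every fixed dimension. Its contributions are the following:
\begin{enumerate}
\item An algorithm that computes a Picard-certificate in time polynomial in the size of the problem and of its smallest \emph{enclosure proof} (Theorem~\ref{thm:main}). Enclosure proofs may mix symbolic and numerical steps, and their steps need no safety margin. Up to a polynomial, the algorithm therefore matches every method that produces such proofs, on every instance.
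\item The same result for bounded runs of arbitrary semialgebraic transition systems (Theorem~\ref{thm:chain}). The running time depends on the unknown proof only through the degree of its boundary and the logarithm of its margin.
\item A worst-case bound in terms of topological entropy, and an exponential lower bound on all enclosure proofs (Theorems~\ref{thm:entropy} and~\ref{thm:lower}).
\item NP-hardness of the discrete search problem for unbounded horizons, already in dimension four (Theorem~\ref{thm:hard}).
\end{enumerate}
These are results in complexity theory. The exponents grow with the dimension, the algorithm has not been implemented, and closed safe sets are not treated.

\section{Background: Certificates and Real Arithmetic}
\subsection{Safety Problems and Picard-Certificates}
The dimension $n$ is fixed throughout, and ``polynomial'' allows the exponent to depend on $n$. Let $\Omega=[-1,1]^n$, let $\norm{\cdot}$ be the maximum norm and $|\cdot|$ the Euclidean norm. Write $A^\rho=\{x:\dist(x,A)\le\rho\}$, with distances in the maximum norm. Two sets are \emph{$\delta$-close} if each lies in the $\delta$-neighborhood of the other.

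A set is \emph{definable} if it is given by a first-order formula of real arithmetic with rational coefficients. The \emph{size} of a formula is its bit length, with polynomials written densely. Its \emph{depth} is the nesting depth of its quantifiers.

\begin{definition}[Safety Problem]\label{def:problem}
A \emph{safety problem} $\cP=(\X,p,T,S)$ consists of a nonempty compact set $\X\subseteq\Omega$ and an open subset $S\subseteq\Omega$ of $\R^n$, both given by quantifier-free formulas, a vector field $p\in\Q[x]^n$, and $T\in\Q^+$. It is \emph{safe} if all solutions from $\X$ exist and remain in $S$ on $[0,T]$. With $p_{j,\alpha}$ denoting the coefficients of $p$, put
\[L=1+\max_j\sum_\alpha|p_{j,\alpha}|\,4^{\alpha_1+\dots+\alpha_n},\qquad N=2\lceil LT\rceil,\qquad h=T/N.\]
The \emph{size} $|\cP|$ is the bit length of $\cP$ plus $N$.
\end{definition}
Any bounded safe set can be scaled into $\Omega$. The number $N$ is the horizon measured in the time scale of the ODE, and it is $O(T+1)$ for a fixed vector field. In \dL\ \cite{Pla17}, safety is expressed by
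\begin{equation}\label{eq:safe}
x\in\X\land t=0\rightarrow[x'=p(x),\,t'=1\;\&\;t\le T]\;x\in S,
\end{equation}
where $[\alpha]\psi$ says that $\psi$ holds after every evolution of $\alpha$.

Only the following special case of the certificates of \cite{QP26} is needed. It uses the same Taylor model on every step and the identity as preconditioner.

\begin{theorem}[{\cite{QP26}}]\label{thm:qp}
Let $r\in\Q[z,t]^n$, let $I$ be a rational box, and let $F_0,\dots,F_{N-1}$ be compact definable sets. Suppose that:
\begin{itemize}
\item For some $\eps>0$, every $z\in\bigcup_iF_i$ and every continuous $f$ with $f(t)\in r(z,t)+I$ on $[0,h]$ satisfy
$z+\int_0^tp(f(\theta))\,d\theta+[-\eps,\eps]^n\subseteq r(z,t)+I$ on $[0,h]$.
\item $\X\subseteq F_0$, and $r(F_i,h)+I\subseteq F_{i+1}$ for $i<N-1$.
\item $r(F_i,[0,h])+I\subseteq S$ for all $i$.
\end{itemize}
Then \eqref{eq:safe} is provable in \dL, and in particular $\cP$ is safe.
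\end{theorem}
The first condition is \emph{Picard-validity}. Data satisfying all three will be called a \emph{Picard-certificate for $\cP$}.

\subsection{Real Arithmetic in Fixed Dimension}
\begin{theorem}[\cite{Col75,BPR06}]\label{thm:cad}
Fix the number of free variables and the depth.
\begin{enumerate}
\item Quantifiers can be eliminated in polynomial time. Also for arbitrary real coefficients, the number and degrees of the resulting polynomials are polynomial in the number and degrees of the given ones.
\item Given finitely many polynomials in $\Q[x]$, one can compute in polynomial time a partition of $\R^n$ into connected \emph{cells} on which each of them has constant sign. Each cell comes with a quantifier-free formula and a sample point, which can be approximated to $k$ bits in time polynomial in $k$ and the input.
\end{enumerate}
\end{theorem}

The \emph{offset degree} $\od(A)$ of $A\subseteq\R^n$ is the least $d\ge1$ such that, for every $\rho>0$, some nonzero real polynomial of degree at most $d$ vanishes on the boundary of $A^\rho$. Offset degree is subadditive under finite unions. The boundary of a set defined without quantifiers lies in the zero set of the product of the nonzero polynomials in its formula. So by Theorem~\ref{thm:cad}, a set defined at bounded depth, even with real coefficients, has offset degree polynomial in the number and degrees of its polynomials.

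\section{Proof Search for Continuous Reachability}\label{sec:search}
This section defines the proofs against which the algorithm competes and then constructs the algorithm.

\begin{definition}[Enclosure Proof]\label{def:proof}
An \emph{enclosure proof} of $\cP$ consists of rational times $0=t_0<\dots<t_\ell=T$, a compact definable set $W\subseteq S$, and definable sets $G_0,\dots,G_\ell\subseteq W$ with $\X\subseteq G_0$. Writing $h_j=t_{j+1}-t_j$, each step satisfies
\[\phi(G_j,[0,h_j])\subseteq W,\qquad\phi(G_j,h_j)\subseteq G_{j+1},\]
and is of one of two kinds:
\begin{itemize}
\item A \emph{symbolic step} comes with a definable invariant $J_j\subseteq W\times[0,h_j]$ of $x'=p(x),t'=1\;\&\;t\le h_j$. It contains $G_j\times\{0\}$, and its slice at $t=h_j$ lies in $G_{j+1}$.
\item A \emph{numerical step} comes with an integer $\Lambda_j\ge1$ bounding the amplification of errors within the step: $\norm{D_x\phi(\phi(y,\sigma),\theta-\sigma)}\le\Lambda_j$ for all $y\in G_j$ and $0\le\sigma\le\theta\le h_j$.
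\end{itemize}
The \emph{size} of the proof is the total size of its formulas and times plus $\sum_j\Lambda_j$. Its \emph{depth} is the largest depth of its formulas.
\end{definition}

A numerical step only requires its inclusions to be true, and says nothing about how they were obtained. Every step of length at most $1/L$ qualifies with $\Lambda_j=3$. Longer steps qualify when the dynamics along them amplifies errors little. Some such condition is needed, since otherwise $G_0=\X$, $G_1=W$ would be a one-step proof of any safe problem.

\begin{example}[Enclosure Proofs of Bounded Depth]
A barrier certificate, or a conjunction of differential invariants and cuts, that defines a compact invariant within $S\times[0,T]$ is a proof with one symbolic step. The invariants in the \dL\ proofs of \cite{QP26} give symbolic steps once their $O(n)$ parameters are quantified existentially.

Flowpipes in which each set encloses the image of its predecessor give numerical steps. The sets may be boxes, ellipsoids, polytopes, or zonotopes, which in fixed dimension have polynomially many facets. They may be Taylor models of any order in a bounded number of parameters, and they may be arbitrary unions and intersections of these. Representations with unboundedly many nonlinear parameters are not covered.
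\end{example}

\begin{theorem}[Automatability]\label{thm:main}
There is a deterministic algorithm that halts on a safety problem $\cP$ exactly when $\cP$ is safe. It then outputs a Picard-certificate for $\cP$, which can be checked in time polynomial in its size and $|\cP|$. If $\cP$ has an enclosure proof of size $s$ and depth at most $c$, the algorithm halts within
\[(s+|\cP|)^{a}\]
bit operations, where $a$ depends only on $n$ and $c$.
\end{theorem}
The algorithm receives only $\cP$. Since its output is no longer than its running time, Picard-certificates polynomially simulate all enclosure proofs of bounded depth. Any valid flowpipe as in Definition~\ref{def:proof} can thus be replaced by a certificate without a tool-specific proof extractor, even if its own steps are not Picard-valid.

The proof has three parts. Section~\ref{sec:step} replaces the ODE by a transition relation, Section~\ref{sec:chain} solves the search problem for transition relations, and Section~\ref{sec:complete} combines the two. Complete proofs are in Appendix~\ref{app:proofs}.

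\subsection{One-Step Enclosures}\label{sec:step}
One Taylor model serves for all steps and all of $\Omega$.

\begin{lemma}[Uniform Taylor Model]\label{lem:step}
Let $\delta=2^{-k}$ with $k\ge1$, and let $I=[-\delta,\delta]^n$. In time polynomial in $|\cP|$ and $k$ one can compute $r\in\Q[z,t]^n$ with $r(z,0)=z$ such that, for all $y,z\in\Omega$, $t\in[0,h]$ and $e\in I$,
\begin{gather}
\norm{r(z,t)-\phi(z,t)}\le\delta,\qquad\norm{\phi(y,t)-\phi(z,t)}\le2\norm{y-z},\label{eq:approx}\\
h\,\norm{p(r(z,t)+e)-\partial_tr(z,t)}\le\tfrac34\delta.\label{eq:defect}
\end{gather}
\end{lemma}
Integrating \eqref{eq:defect} gives Picard-validity with $\eps=\delta/4$. It remains to find the sets $F_i$. Define the one-step relation and the locally unsafe states by
\begin{equation}\label{eq:system}
\begin{aligned}
R&=\{(z,x)\in\Omega\times\Omega: x\in r(z,h)+I\},\\
U&=\{z\in\Omega: r(z,[0,h])+I\not\subseteq S\}.
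\end{aligned}
\end{equation}

\subsection{Finding Chains}\label{sec:chain}
In this subsection $\X,U\subseteq\Omega$ and $R\subseteq\Omega\times\Omega$ are arbitrary sets given by quantifier-free formulas. The relation may be nondeterministic or discontinuous, so guards, resets and sampled controllers are allowed.

\begin{definition}[Chain]
A \emph{chain} is a sequence of sets $F_0,\dots,F_{N-1}$ with $\X\subseteq F_0$, $R(F_i)\subseteq F_{i+1}$ for $i<N-1$, and $F_i\cap U=\emptyset$. A chain $E_0,\dots,E_{N-1}\subseteq\R^n$ is \emph{$\delta$-robust} if
\[\X^\delta\subseteq E_0,\qquad R(E_i^\delta)^\delta\subseteq E_{i+1},\qquad E_i^\delta\cap U=\emptyset.\]
It has \emph{degree at most $\Delta$} if there are nonzero real polynomials $P_i$ vanishing on the boundaries $\partial E_i$ with $\sum_i\deg P_i\le\Delta$.
\end{definition}

\begin{theorem}[Chain Synthesis]\label{thm:chain}
There is a deterministic algorithm which, given $\X,R,U$ and positive integers $N,\Delta,k$, runs in time polynomial in $N,\Delta,k$ and the sizes of the formulas. It either fails or returns a chain of compact definable subsets of $\Omega$. It does not fail if a $2^{-k}$-robust chain of degree at most $\Delta$ exists.
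\end{theorem}
Nothing is assumed about the coefficients of the $P_i$. The margin may be exponentially small, so a uniform grid would be exponentially large.

The algorithm uses the parameters
\begin{equation}\label{eq:param}
\rho=2^{-k-1},\qquad m=9n\Delta,\qquad D=m^n,\qquad\eta=D^{-2}\Big(\frac{\rho}{2m}\Big)^{2nm},\qquad\tau=\eta\,3^{-K},
\end{equation}
where $K$ is the least positive integer with $2^K\ge5KD^2/\eta$. Both $D$ and $K$ are polynomial in $\Delta$ and $k$. Let $v(y)\in\R^D$ list the monomials $y^\alpha$ with $\alpha\in\{0,\dots,m-1\}^n$. For a positive definite $D\times D$ matrix $M$, put
\[\norm{w}_M^2=w^\top M^{-1}w,\qquad\kappa_M(y)=\norm{v(y)}_M^2,\qquad u_M(y)=v(y)/\sqrt{\kappa_M(y)}.\]
The polynomial $\kappa_M$ is the reciprocal of a Christoffel function. The next lemma turns $M$ into an abstraction of $\Omega$.

\begin{lemma}[Cells of a Matrix]\label{lem:cells}
Let $M$ be rational and positive definite.
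\begin{enumerate}
\item In polynomial time, $\{y\in\Omega:\kappa_M(y)\ge\tau\}$ can be partitioned into connected definable cells such that $\norm{u_M(y)-u_M(z)}_M\le1/4$ whenever $y,z$ lie in the same cell.
\item If $\det M\le3^{DK}$, then the \emph{blocks} $\hat C=C^\rho\cap\Omega$ of these cells $C$ cover $\Omega$.
\end{enumerate}
\end{lemma}

\begin{definition}[Refinement Algorithm]\label{def:alg}
Keep a matrix $M_i$ for every time $0\le i<N$, initially the identity. Perform at most $DK$ of the following rounds, and fail if none of them returns.
\begin{enumerate}
\item Compute the cells of every $M_i$. A \emph{path} is a sequence $C_0,\dots,C_j$, with $C_i$ a cell of $M_i$, such that $\hat C_0$ meets $\X$ and $R(\hat C_i)$ meets $\hat C_{i+1}$ for $i<j$. It is \emph{bad} if $\hat C_j$ meets $U$.
\item If there is no bad path, return the sets $F_i$, where $F_i$ is the union of the blocks $\hat C_i$ over all paths $C_0,\dots,C_i$.
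\item Otherwise choose one bad path. For \emph{every} cell $C_i$ on it, take its sample point $y_i$, compute $w_i\in\frac1{16D}\Z^D$ with $|w_i-u_{M_i}(y_i)|\le1/16$, and replace $M_i$ by $M_i+w_iw_i^\top$.
\end{enumerate}
\end{definition}

\begin{proof}[Sketch for Theorem~\ref{thm:chain}]
Fix a robust chain $(E_i)$, unknown to the algorithm.
\begin{itemize}
\item A bad path starts inside the chain and ends outside it. So one of its cells meets the boundary $\partial E_i$. Call this a \emph{hit}. The algorithm cannot tell which update is a hit, and all the other updates may be useless.
\item The vectors $v(y)$ with $y\in\partial E_i$ are orthogonal to all multiples of $P_i$. They therefore span a small subspace $V_i$, and $\sum_i\dim V_i\le D/9$.
\item Measure volume in $V_i$ with the norm $\norm{\cdot}_{M_i}$. No update increases this volume, and each hit shrinks it by a constant factor.
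\item Updates are made only where $\kappa_{M_i}\ge\tau$. This keeps all eigenvalues of $M_i$ below $6^K$, which bounds the number of hits at time $i$ by $8.1K\dim V_i$.
\item Hence there are fewer than $DK$ hits in total, and some round returns.\qed
\end{itemize}
\end{proof}

\subsection{Complete Enclosures}\label{sec:complete}
It remains to show that a small enclosure proof, which may have no margin in its steps, gives a robust chain of small degree for the system \eqref{eq:system}.

\begin{definition}[Tube]
A \emph{tube with clearance $\gamma\in(0,1]$} is a family $(H_t)_{t\in[0,T]}$ with $\X\subseteq H_0$, $H_t^\gamma\subseteq S$, and $\phi(H_t,t'-t)\subseteq H_{t'}$ for $t\le t'$.
\end{definition}

\begin{lemma}[From Tubes to Chains]\label{lem:inflate}
Let $(H_t)$ be a tube with clearance $\gamma$, let $\delta=2^{-k}\le2^{-N-4}\gamma$, and let $A_i$ be $\delta$-close to $H_{ih}$ for $0\le i<N$. Then \eqref{eq:system} has a $\delta$-robust chain of degree at most $\sum_i\od(A_i)$.
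\end{lemma}

\begin{lemma}[From Proofs to Tubes]\label{lem:tube}
An enclosure proof of size $s$ and bounded depth gives a tube with $\log(1/\gamma)$ polynomial in $s+|\cP|$. For all $t$ and $k\ge1$, the set $H_t$ is $2^{-k}$-close to a set whose offset degree is polynomial in $s+|\cP|+k$.
\end{lemma}

The margin costs a factor exponential in $N$, but only its logarithm enters the running time. The algorithm of Theorem~\ref{thm:main} now simply tries all pairs $(\Delta,k)$ in order of increasing $\Delta+k$. For each pair it builds \eqref{eq:system} and runs the refinement algorithm, until a chain is returned.

\section{Complexity Bounds}\label{sec:bounds}
By Theorem~\ref{thm:main}, any argument that small proofs exist, however nonconstructive, also bounds the running time of one fixed algorithm. This section gives an application and two limitations. The proofs are in Appendix~\ref{app:bounds}.

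\subsection{Entropy}
Fix $p$ and a rational box $\X$ whose forward trajectories stay in $\Omega$. Let $\nu(T,\beta)$ be the least number of trajectories from $\X$ such that every trajectory from $\X$ stays within $\beta$ of one of them on $[0,T]$. The \emph{topological entropy} of $\X$ is
\[\ent=\lim_{\beta\to0}\limsup_{T\to\infty}\frac{\log\nu(T,\beta)}{T}.\]

\begin{theorem}[Entropy Bound]\label{thm:entropy}
For every $\eps>0$ there is $C=C(p,\X,\eps)$ with the following property. If $\phi(\X,[0,T])^\gamma\subseteq S$ and $\gamma\in(0,1]$, then the algorithm of Theorem~\ref{thm:main} halts within
\[C\big(|\cP|\,e^{(\ent+\eps)T}\gamma^{-\eps}\big)^a\]
bit operations, where $a$ depends only on $n$.
\end{theorem}
So the exponential rate is governed by entropy, and not by the Lipschitz constant as in Gr\"onwall estimates. If $\ent=0$, the running time is subexponential in $T$, even when nearby trajectories separate exponentially and $\gamma$ is exponentially small.

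Conversely, chaos rules out short proofs for some problems. The following construction runs a system forward and then exactly backward.

\begin{theorem}[Exponential Lower Bound]\label{thm:lower}
Let $q\in\Q[x]^{n-2}$ have a flow that leaves the ball $B=\{|x|\le1/2\}$ invariant in both time directions and has positive topological entropy on $B$. For disjoint nonempty compact definable $A,A'\subseteq B$ and $j\ge1$, let $\cP_j$ be the problem
\begin{gather*}
x'=\lambda q(x),\quad\lambda'=-\mu,\quad\mu'=0,\qquad T=8j,\\
\X=A\times\{\tfrac12\}\times\{\tfrac1{8j}\},\qquad S=(-1,1)^n\setminus\{x\in A',\ \lambda\le-\tfrac12\}.
\end{gather*}
Every $\cP_j$ is safe and has size $O(j)$. For every depth $c$ there are $A,A'$ and $b>0$ such that, for infinitely many $j$, all enclosure proofs of $\cP_j$ of depth at most $c$ have size at least $e^{bj}$.
\end{theorem}

\subsection{Unbounded Horizons}
The refinement algorithm relies on paths being short, so that hits are frequent enough. This is not an artifact of the method.

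\begin{theorem}[Hardness without a Horizon]\label{thm:hard}
For $n=4$, it is NP-hard to distinguish the following two cases for a piecewise linear system $(\X,R,U)$:
\begin{itemize}
\item $U$ is reachable from $\X$ in some number of steps.
\item For some union $E$ of polynomially many polyhedra, $E,E,\dots$ is a $\delta$-robust chain of every length, with $\log(1/\delta)$ polynomial.
\end{itemize}
\end{theorem}
Thus, unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:chain} has no analogue for inductive invariants over unbounded time.

\section{Related Works}
No earlier algorithm for nonlinear reachability appears to come with a polynomial guarantee relative to the smallest proof. The closest results, and the sources of the ideas used here, are the following.

\noindent\emph{Certification of Reachability:} The certificate format and its soundness are due to Qian and Platzer \cite{QP26}. Completeness of \dL\ is known for semialgebraic invariants \cite{PT20}, for open properties of compact initial value problems \cite{PQ25}, and for robust safety \cite{PQ26}. The complexity of certification is raised as a question, for linear ODEs, in \cite{QP26b}. Barrier certificates of a given degree can be sought by convex optimization \cite{PJ04}, but a barrier function is a more restrictive object than an invariant set or a flowpipe.

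\noindent\emph{Invariant Inference:} The loop of Definition~\ref{def:alg} is counterexample-guided abstraction refinement \cite{CGJLV03}. For continuous systems, refinement by boxes is known to terminate on robust instances \cite{RS07}. For Boolean systems, inferring invariants of polynomial length needs exponentially many queries in general \cite{FISS20}, and polynomial bounds are known under additional conditions on the boundary of the invariant \cite{FSSW21}. Christoffel functions have been used to estimate reachable sets from samples, with probabilistic guarantees \cite{DYEA21}.

\noindent\emph{Decoding and Rescaling:} Working in a degree much higher than that of a hidden curve, in order to tolerate mostly useless data, is the idea of Sudan's list decoder \cite{Sud97}. Hardt and Moitra \cite{HM13} showed that Forster's radial isotropic position \cite{For02} is obstructed by a subspace containing more than its share of the data. The volume argument above is an online, approximate form of that fact, in the style of rescaling algorithms for linear programming \cite{DV08}. Choosing a partition that is rarely crossed by any hypersurface follows Welzl's reweighting method \cite{Wel88}. What is new here is the use of these ideas as a refinement rule, with a bound that is independent of the coefficients of the hidden proof.

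\noindent\emph{Entropy and Degree:} The geometric input to Theorem~\ref{thm:entropy} is the theory of Yomdin and Gromov \cite{Yom87,Gro87}. Exact flow reversal, as in Theorem~\ref{thm:lower}, was used by Zhao, Zhao and Gan \cite{ZZG26} to prove degree lower bounds for Lyapunov functions.

\section{Conclusion and Future Works}
In fixed dimension, a short enclosure proof of bounded-time safety can never be much harder to find than to write down. One algorithm produces a Picard-certificate whenever flowpipes or semialgebraic invariants give a proof, at a cost polynomial in the size of the best such proof.

The main open problem is practical: the exponents obtained from cell decomposition are large, and it would be valuable to know whether the rank-one refinement rule remains effective with sampled cells. It is also open whether the theorem extends to ODEs with measurable disturbances, for which Lemma~\ref{lem:step} has no direct counterpart.

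\appendix
\section{Proofs}\label{app:proofs}

\subsection{One-Step Enclosures}
On the complex polydisc $\norm{x}\le4$ one has $\norm{p}\le L$. By Cauchy's estimates on complex lines, $p$ is $L$-Lipschitz on $\norm{x}\le3$, and
\begin{equation}\label{eq:quad}
\norm{p(x+e)-p(x)-Dp(x)e}\le L\norm{e}^2\qquad(x\in\Omega,\ e\in\mathbb{C}^n,\ \norm e\le1).
\end{equation}
Note also that $Lh\le1/2$.

\begin{proof}[Lemma~\ref{lem:step}]
For $z\in\Omega$, the solution $\phi(z,\cdot)$ is holomorphic for $|t|<1/L$ and satisfies $\norm{\phi(z,t)-z}\le1$ there. Its $j$-th Taylor coefficient, $j\ge1$, therefore has norm at most $L^j$. Choose $\ell=O(k)$ with $(\ell+3)2^{-\ell}\le\delta/4$, and let $r$ be the Taylor polynomial in $t$ of degree $\ell$. Its coefficients are the iterated Lie derivatives of the identity divided by factorials. They are polynomials in $z$, computable in polynomial time since $n$ is fixed. For $t\in[0,h]$,
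\[\norm{r-\phi}\le2^{-\ell}\le\delta/4,\qquad\norm{\partial_tr-\partial_t\phi}\le L\sum_{j>\ell}j2^{1-j}=L(\ell+2)2^{1-\ell}.\]
Also $\norm\phi\le3/2$, so $\phi$ and $r+e$ lie in the region where $p$ is $L$-Lipschitz. Using $\partial_t\phi=p(\phi)$,
\[h\norm{p(r+e)-\partial_tr}\le\tfrac12(\delta+2^{-\ell})+(\ell+2)2^{-\ell}\le\tfrac34\delta.\]
The second bound in \eqref{eq:approx} is Gr\"onwall's inequality, since $e^{Lh}<2$.\qed
\end{proof}

\subsection{Chain Synthesis}
\begin{proof}[Lemma~\ref{lem:cells}]
(1) Gaussian elimination gives $M^{-1}=\sum_{j=1}^Dc_jb_jb_j^\top$ with rational $c_j>0$ and $b_j\in\Q^D$. Put $q_j=b_j^\top v$, so that $\kappa_M=\sum_jc_jq_j^2$. This is positive everywhere, because $v$ has the entry $1$. Apply Theorem~\ref{thm:cad} to the polynomials
\[y_i\pm1,\qquad\kappa_M-\tau,\qquad q_j,\qquad16D\,c_jq_j^2-l\kappa_M\quad(1\le l\le16D),\]
and keep the cells in $\Omega$ on which $\kappa_M\ge\tau$.

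Let $f_j=\sqrt{c_j}\,q_j/\sqrt{\kappa_M}$, which takes values in $[-1,1]$. If $y,z$ lie in one cell, then $f_j(y)$ and $f_j(z)$ have the same sign and their squares differ by at most $1/(16D)$. Hence
\[\norm{u_M(y)-u_M(z)}_M^2=\sum_j(f_j(y)-f_j(z))^2\le\sum_j|f_j(y)^2-f_j(z)^2|\le\tfrac1{16}.\]

(2) The least eigenvalue of $M$ is at most $(\det M)^{1/D}\le3^K$. Let $b$ be a corresponding unit eigenvector and $q=b^\top v$. Then $\kappa_M\ge3^{-K}q^2$.

Any $x\in\Omega$ lies in a cube of side $\rho$ contained in $\Omega$. Take in this cube a product grid of $D$ points, with $m$ nodes at spacing $\rho/m$ in each coordinate. Each univariate Lagrange basis polynomial is a product of $m-1$ linear factors, and the absolute values of the coefficients of each factor sum to at most $2m/\rho$. Interpolating $q$ on the grid gives
\[1\le\sum_\alpha|b_\alpha|\le D\,(2m/\rho)^{nm}\max_{y\text{ in the grid}}|q(y)|.\]
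So some grid point $y$ has $q(y)^2\ge\eta$, and therefore $\kappa_M(y)\ge\tau$. This point lies in a cell $C$ and is within $\rho$ of $x$, so $x\in\hat C$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:chain}]
\emph{Bounds on the matrices.} Consider an update of $M=M_i$ by $w=w_i$ at the point $y=y_i$. All eigenvalues of $M$ are at least $1$, so $\norm{\cdot}_M\le|\cdot|$. Thus
\begin{equation}\label{eq:round}
\norm{w-u_M(y)}_M\le\tfrac1{16},\qquad\norm w_M\le\tfrac{17}{16}.
\end{equation}
The update multiplies $\det M$ by $1+\norm w_M^2<3$. Each matrix is updated at most $DK$ times, so $\det M_i\le3^{DK}$ throughout, and the blocks always cover $\Omega$.

Since $|v(y)|^2\le D$ and $\kappa_M(y)\ge\tau$, one has $|w|\le\sqrt{D/\tau}+1/16\le2\sqrt{D/\tau}$. At all times the largest eigenvalue therefore satisfies
\begin{equation}\label{eq:max}
\lambda_{\max}(M_i)\le1+DK\cdot\frac{4D}\tau\le\frac{5KD^2}{\eta}\,3^K\le6^K.
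\end{equation}

\emph{Running time.} The entries of $M_i$ lie in $(16D)^{-2}\Z$ and are bounded by $6^K$, so they have polynomial bit length. The cells are recomputed from $M_i$ in each round, so their descriptions do not accumulate. Whether a block meets $\X$, $U$, or the image of another block is a sentence in $O(n)$ variables. Finding a bad path is then a search in a layered graph of polynomial size. Finally $\kappa_{M_i}\ge6^{-K}$ everywhere, so polynomially many bits of $y_i$ suffice to compute $w_i$. Each of the at most $DK$ rounds thus takes polynomial time.

\emph{Soundness.} Suppose there is no bad path. Blocks are compact, and so are the $F_i$. The blocks at time $0$ cover $\Omega$, which gives $\X\subseteq F_0$. If $x\in F_i$ and $(x,x')\in R$, then any block at time $i+1$ containing $x'$ extends a path, so $x'\in F_{i+1}$. No $F_i$ meets $U$.

\emph{Every bad path has a hit.} Let $(E_i)$ be a $\delta$-robust chain, $\delta=2^{-k}=2\rho$, with polynomials $P_i$ of degrees $d_i$ and $\sum_id_i\le\Delta$. Call an update at time $i$ a \emph{hit} if $C_i$ meets $\partial E_i$.

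Suppose a bad path $C_0,\dots,C_j$ has no hit. A connected set that meets $E_i$ but not $\partial E_i$ is contained in $E_i$. As $\hat C_0$ meets $\X$, the cell $C_0$ meets $\X^\delta\subseteq E_0$, and so $C_0\subseteq E_0$. If $C_i\subseteq E_i$, then $\hat C_i\subseteq E_i^\delta$, so $C_{i+1}$ meets $R(E_i^\delta)^\delta\subseteq E_{i+1}$, and so $C_{i+1}\subseteq E_{i+1}$. By induction $\hat C_j\subseteq E_j^\delta$. This set is disjoint from $U$, a contradiction.

\emph{Small subspaces.} Let $V_i$ be the span of the vectors $v(z)$ with $P_i(z)=0$. The polynomials $P_i\,y^\alpha$ with $\alpha\in\{0,\dots,m-d_i-1\}^n$ are linearly independent and have degree less than $m$ in each variable. Their coefficient vectors are orthogonal to $V_i$. Hence
\begin{equation}\label{eq:dim}
\dim V_i\le m^n-(m-d_i)^n\le\frac{nd_i}mD,\qquad\sum_i\dim V_i\le\frac D9.
\end{equation}

\emph{Counting hits.} Fix $i$. If $V_i=0$, there are no hits at time $i$. Otherwise let the columns of $Y$ be a Euclidean orthonormal basis of $V_i$, and define
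\[g(M)=\det(Y^\top M^{-1}Y).\]
Initially $g=1$, and by \eqref{eq:max} always $g\ge6^{-K\dim V_i}$. Let $\pi$ be the projection onto $V_i$ that is orthogonal for $\norm{\cdot}_M$. The Sherman--Morrison formula gives
\[Y^\top(M+ww^\top)^{-1}Y=Y^\top M^{-1}Y-\frac{bb^\top}{1+\norm w_M^2},\qquad b=Y^\top M^{-1}w.\]
Since $b^\top(Y^\top M^{-1}Y)^{-1}b=\norm{\pi w}_M^2$, taking determinants yields
\[\frac{g(M+ww^\top)}{g(M)}=1-\frac{\norm{\pi w}_M^2}{1+\norm w_M^2}.\]
So no update increases $g$.

At a hit, choose $z\in C_i\cap\partial E_i$. Then $u_M(z)\in V_i$ and $\norm{u_M(z)}_M=1$. Lemma~\ref{lem:cells} and \eqref{eq:round} give $\norm{w-u_M(z)}_M\le5/16$, and hence $\norm{\pi w}_M\ge11/16$. The ratio above is then at most $1-121/545<4/5$. The number of hits at time $i$ is therefore at most
\[\frac{\log6}{\log(5/4)}\,K\dim V_i\le8.1\,K\dim V_i.\]
By \eqref{eq:dim} there are at most $0.9\,DK$ hits in total. If the algorithm failed, each of its $DK$ rounds would contain a hit. So it does not fail.\qed
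\end{proof}

\subsection{Complete Enclosures}
\begin{proof}[Lemma~\ref{lem:inflate}]
Put $\rho_i=8\delta(2^{i+1}-1)$ and $E_i=A_i^{\rho_i}$. Then $\rho_{i+1}=2\rho_i+8\delta$ and $\rho_N<\gamma$. The bound on the degree holds by the definition of offset degree. Also $\X^\delta\subseteq H_0^\delta\subseteq A_0^{2\delta}\subseteq E_0$.

Let $z\in\Omega\cap E_i^\delta$. Then $\dist(z,H_{ih})\le\rho_i+2\delta$, and $H_{ih}\subseteq\Omega$. For $t\in[0,h]$ and $e\in I$, \eqref{eq:approx} and the invariance of the tube give
\[\dist(r(z,t)+e,\,H_{ih+t})\le2(\rho_i+2\delta)+2\delta=2\rho_i+6\delta<\gamma.\]
Thus $r(z,t)+e\in S$, which shows $z\notin U$. Taking $t=h$, every point of $R(E_i^\delta)^\delta$ is within $2\rho_i+7\delta$ of $H_{(i+1)h}$. It is therefore within $\rho_{i+1}$ of $A_{i+1}$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:tube}]
Write $t=t_j+\theta$ with $0\le\theta<h_j$, allowing $\theta=h_j$ in the last step. Let $H_t$ be the slice of $J_j$ at $\theta$ if the step is symbolic, and $\phi(G_j,\theta)$ if it is numerical. In both cases $H_{t_j}\supseteq G_j$, and the flow carries $H_t$ into $G_{j+1}$ at the end of the step. So the family is forward invariant, contains $\X$ at time $0$, and lies in $W$.

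The number $\gamma_0=\sup\{\gamma\in(0,1]:W^\gamma\subseteq S\}$ is positive, because $W$ is compact and $S$ is open. It is defined by a formula of bounded depth and polynomial size. By Theorem~\ref{thm:cad} it is a root of a nonzero integer polynomial of polynomial size, so $\log(1/\gamma_0)$ is polynomially bounded. The tube has clearance $\gamma_0/2$.

In a symbolic step, $H_t$ itself has polynomial offset degree. For a numerical step, let $\Lambda=\Lambda_j$, $\varrho=1/(8\Lambda^2N)$ and $y\in G_j$. For complex $z$ with $\norm{z-y}\le\varrho$, put $e(\sigma)=\phi(z,\sigma)-\phi(y,\sigma)$ for $0\le\sigma\le h_j$. As long as $\norm e\le2\Lambda\varrho$, variation of constants, \eqref{eq:quad} and $LT\le N/2$ give
\[\norm{e(\sigma)}\le\Lambda\varrho+\Lambda LT\,(2\Lambda\varrho)^2\le\tfrac54\Lambda\varrho.\]
By continuity this bound persists on the whole step. Hence $\phi(\cdot,\theta)$ is holomorphic on the polydisc of radius $\varrho$ about $y$, and differs there from $\phi(y,\theta)$ by at most $1$. By Cauchy's estimates, its Taylor polynomial $f_y$ of total degree $k$, which has real coefficients, approximates it within $2^{-k}$ on the cube $B_y$ of radius $\varrho/2$ about $y$.

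At most $(4/\varrho+1)^n$ such cubes cover $G_j$. The union of the corresponding sets $f_y(G_j\cap B_y)$ is $2^{-k}$-close to $H_t$. Each of these sets is defined at bounded depth and has polynomial offset degree, so the union has polynomial offset degree too.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
For each pair $(\Delta,k)$, the algorithm computes $r$ by Lemma~\ref{lem:step}, eliminates the quantifiers in \eqref{eq:system}, and applies Theorem~\ref{thm:chain}. Trying all pairs up to a given $(\Delta,k)$ takes time polynomial in $|\cP|+\Delta+k$.

Suppose a chain $(F_i)$ is returned. As $F_i\cap U=\emptyset$, one has $r(F_i,[0,h])+I\subseteq S\subseteq\Omega$. Therefore $r(F_i,h)+I=R(F_i)\subseteq F_{i+1}$ for $i<N-1$. Together with Picard-validity from \eqref{eq:defect}, this gives a Picard-certificate, and $\cP$ is safe by Theorem~\ref{thm:qp}. Compactness of the $F_i\subseteq\Omega$, these inclusions, $\X\subseteq F_0$, $r(z,0)=z$ and \eqref{eq:defect} are sentences of bounded depth. So the certificate can be checked in polynomial time.

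Suppose $\cP$ has an enclosure proof of size $s$ and depth at most $c$. Take the tube of Lemma~\ref{lem:tube} and put $k=N+4+\lceil\log_2(1/\gamma)\rceil$. By Lemmas~\ref{lem:tube} and~\ref{lem:inflate}, the system \eqref{eq:system} has a $2^{-k}$-robust chain of some degree $\Delta$, with $k$ and $\Delta$ polynomial in $s+|\cP|$. The algorithm halts at this pair or earlier.

Finally, every safe problem has an enclosure proof. Cover the compact set $\phi(\X,[0,T])$ by a finite union $W\subseteq S$ of closed rational boxes. Then take one numerical step with $G_0=\X$, $G_1=W$ and $\Lambda_0=\lceil e^{LT}\rceil$.\qed
\end{proof}

\section{Proofs of the Complexity Bounds}\label{app:bounds}
\subsection{Entropy Bound}
The proof uses the following form of Yomdin's reparametrization theorem.

\begin{theorem}[\cite{Yom87,Gro87,Buz97}]\label{thm:yomdin}
For every $\ell\ge1$ there is $c_\ell\ge1$, depending only on $n$ and $\ell$, with the following property. Let $f:\R^n\to\R^n$ be smooth, $\Lambda$-Lipschitz with $\Lambda\ge1$, and the identity outside a compact set. Let $\sigma:[0,1]^n\to\R^n$ be affine. Then there are $\beta,C_0>0$ such that, for all $x$ and $j$, the set
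\[\{y\in[0,1]^n:\norm{f^i(\sigma(y))-f^i(x)}\le\beta\text{ for }0\le i\le j\}\]
is covered by the images of at most $C_0(c_\ell\Lambda^{n/\ell})^j$ continuous maps $\psi:[0,1]^n\to[0,1]^n$. For each of them, $f^j\circ\sigma\circ\psi$ is $C^\ell$ on $(0,1)^n$, with all partial derivatives of orders $1,\dots,\ell$ bounded by $1$.
\end{theorem}

\begin{proof}[Theorem~\ref{thm:entropy}]
Multiply $p$ by a smooth, compactly supported function equal to $1$ on $\Omega$. This does not change the trajectories from $\X$. Let $L'$ be a Lipschitz constant of the new field. Choose first $\ell$ and then $b$ so large that
\[n/\ell\le\eps,\qquad n(L'+2L)/\ell+(\log c_\ell)/b\le\eps/2.\]
Apply Theorem~\ref{thm:yomdin} to the time-$b$ map $f$, with $\Lambda=e^{L'b}$ and $\sigma([0,1]^n)=\X$. Below, implied constants depend only on $p,\X,\eps$. Note that $\nu(T,\beta)=O(e^{(\ent+\eps/2)T})$.

The sets $H_t=\phi(\X,t)$ form a tube with clearance $\gamma$. Write $t=jb+\theta$ with $0\le\theta<b$. Cover $[0,1]^n$ by $\nu(T,\beta)$ sets as in Theorem~\ref{thm:yomdin}, and compose the maps $f^j\circ\sigma\circ\psi$ with the time-$\theta$ map. This shows that $H_t$ is the union of the images of at most
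\[\nu(T,\beta)\,C_0\,(c_\ell e^{nL'b/\ell})^{T/b}\]
maps on $[0,1]^n$ whose derivatives of orders $1,\dots,\ell$ are $O(1)$.

Let $k=N+4+\lceil\log_2(1/\gamma)\rceil$ and $\delta=2^{-k}$. Split $[0,1]^n$ into $O(\delta^{-n/\ell})=O(\gamma^{-n/\ell}e^{2nLT/\ell})$ subcubes, so that on each subcube every map is within $\delta$ of its Taylor polynomial of degree $\ell-1$. The image of a subcube under such a polynomial has offset degree $O(1)$. So $H_t$ is $\delta$-close to a set of offset degree $O(e^{(\ent+\eps)T}\gamma^{-\eps})$.

By Lemma~\ref{lem:inflate}, the algorithm halts no later than at a pair $(\Delta,k)$ with $\Delta=O(Ne^{(\ent+\eps)T}\gamma^{-\eps})$ and $k=O(N\gamma^{-\eps})$. Its running time is polynomial in $|\cP|+\Delta+k$, with an exponent depending only on $n$.\qed
\end{proof}

\subsection{Exponential Lower Bound}
\begin{proof}[Theorem~\ref{thm:lower}]
Let $\psi$ be the flow of $q$. The solutions from $\X$ are
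\[\lambda(t)=\frac12-\frac t{8j},\qquad x(t)=\psi\Big(x_0,\frac t2-\frac{t^2}{16j}\Big).\]
The condition $\lambda\le-1/2$ holds only at $t=T$, where $x=x_0\in A$. So $\cP_j$ is safe. The vector field does not depend on $j$, so $|\cP_j|=O(j)$.

Run the algorithm of Theorem~\ref{thm:main} on $\cP_j$, and let $Z$ be the slice of $F_{N/2}$ at $\lambda=0$, $\mu=1/(8j)$. At time $T/2$ one has $x=\psi(x_0,j)$, so $Z\supseteq\psi(A,j)$. Solutions starting in $F_{N/2}$ stay in $S$ for the remaining time $T/2$, so $Z\cap\psi(A',j)=\emptyset$.

The time-one map of $\psi$ has positive entropy on $B$. So there are $\beta,b_1>0$ such that, for infinitely many $J$, there are at least $e^{b_1J}$ points of $B$ any two of which have orbits more than $\beta$ apart at some time in $\{0,\dots,J-1\}$. Apply $\psi(\cdot,J)$ to these points. Any two of the resulting points $y,y'$ satisfy $\norm{\psi(y,-j)-\psi(y',-j)}>\beta$ for some $1\le j\le J$.

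Intersecting $B$ with small rational cubes gives finitely many disjoint pairs $(A,A')$ such that any two points of $B$ more than $\beta$ apart lie in $A$ and $A'$ for one of the pairs. Thus the sets $Z$, taken over these pairs and all $j\le J$, distinguish $e^{b_1J}$ points from one another.

Let $s_J$ be the maximum, over these problems, of the least size of an enclosure proof of depth at most $c$. By Theorem~\ref{thm:main}, the sets $Z$ have quantifier-free formulas of total size polynomial in $s_J+J$. By Theorem~\ref{thm:cad}, they distinguish only polynomially many points. Hence $s_J\ge e^{bJ}$ for some $b>0$ and infinitely many $J$. Each such $J$ supplies a pair $(A,A')$ and some $j\le J$ whose proofs all have size at least $e^{bJ}\ge e^{bj}$. Infinitely many different $j$ arise in this way, and one of the finitely many pairs occurs for infinitely many of them.\qed
\end{proof}

\subsection{Hardness without a Horizon}
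\begin{proof}[Theorem~\ref{thm:hard}]
Take a Subset Sum instance with positive integers $a_1,\dots,a_\ell$ and target $b$. Use states $(c,y,z,w)$, with $\X=\{0\}$ and $U=\{y\ge2^\ell-1/2\}$. There are two kinds of transitions:
\begin{itemize}
\item If $|c-i|\le1/4$ for an integer $0\le i<\ell$, choose $\beta\in\{0,1\}$ and move to $(i+1,\;y,\;z+\beta2^{\ell-i-1},\;w+\beta a_{i+1})$.
\item If $|c-\ell|\le1/4$, $|z-y|\le1/2$ and $|w-b|\ge1/2$, move to $(0,\;y+1/4,\;0,\;0)$.
\end{itemize}
In each round the system spells out an integer $z\in[0,2^\ell-1]$ and the subset sum $w$ encoded by its digits. If the instance has no solution, choosing $z$ nearest to $y$ always allows $y$ to increase, and $U$ is reachable.

Otherwise, let the binary digits of $\sigma\in[0,2^\ell-1]$ encode a solution. Let $\sigma_i$ and $b_i$ be the values of $z$ and $w$ after its first $i$ digits, so that $\sigma_\ell=\sigma$ and $b_\ell=b$. Put $\delta=1/(100(\ell+1))$ and $\eps_i=(2i+1)\delta$. Let $E$ consist of the states for which, for some $0\le i\le\ell$, one has $|c-i|\le\delta$ and one of the following:
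\begin{enumerate}
\item[(a)] $y\le\sigma-1/4+\eps_i$;
\item[(b)] $|y-\sigma|\le1/4+\eps_i$ and $|z-\sigma_i|\ge2^{\ell-i}-\eps_i$;
\item[(c)] $|y-\sigma|\le1/4+\eps_i$, $|z-\sigma_i|\le\eps_i$ and $|w-b_i|\le\eps_i$.
\end{enumerate}
This is a union of $O(\ell)$ polyhedra. Allow a perturbation of size $\delta$ before and after each transition. A transition of the first kind preserves (a) and (b). It preserves (c) if it chooses the next digit of $\sigma$, and leads from (c) to (b) otherwise.

Since $\eps_\ell+\delta=1/50$, the second kind of transition is disabled in case (b), where $|z-y|>1/2$, and in case (c), where $|w-b|<1/2$. From (a) it leads to a state with $y\le\sigma+1/4$ and $|c|,|z|,|w|\le\delta$. Such a state satisfies (a) or (c) for $i=0$, and so does every state of $\X^\delta$. On $E^\delta$ one has $y\le\sigma+1/4+1/50<2^\ell-1/2$. So $E,E,\dots$ is a $\delta$-robust chain.

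Finally, restrict $R$ and $U$ to the cube of radius $2^\ell+\sum_ia_i$, which contains the run used in the first case, and scale this cube to $\Omega$. This changes $\log(1/\delta)$ only by a polynomial amount.\qed
\end{proof}

\end{document}
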